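\documentclass{elsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\begin{frontmatter}

\title{Universality of the entropic index and classification of nonextensive scalar field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single chaotic scalar field generated by a Tchebyscheff map is known to obey Tsallis statistics with $q=3$, or $q=-1$ in the escort formalism. We consider any number of interacting fields with a polynomial potential whose leading part is nondegenerate, and determine all cases in which there is an invariant density of Tsallis form with a polynomial energy. The index is always $q=3$. The theories are exactly the orthogonal sums of one-field Tchebyscheff theories and of one exceptional theory of two interacting fields, which has a cubic potential with $Z_3$ symmetry. In particular, every nonzero diffusive coupling destroys such a state on every finite lattice. The thermodynamic functions of all theories in the list are calculated.
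\end{abstract}

\end{frontmatter}

\section{Introduction}

Nonextensive statistical mechanics replaces the Boltzmann factor by a power law that depends on an entropic index $q$ \cite{tsallis,mendes}. Few microscopic dynamical laws are known to produce such a distribution exactly. One of them appears in Beck's model of dark energy \cite{beck,prd,book}, where stochastic quantization \cite{parisi} of a strongly self-interacting scalar field leads to a Tchebyscheff map. Beck observed that the invariant density $1/(\pi\sqrt{1-\Phi^2})$ is a generalized canonical distribution with $q=3$, or with $q=-1$ if it is read as an escort distribution \cite{beck}. Yan and Beck developed this for Tchebyscheff maps of any order \cite{yan}.

These exact results concern one uncoupled field. For coupled fields it is stated in \cite{beck} that the formalism persists with a more complicated energy. What is available there is perturbation theory for the one-point density \cite{groote}, stable synchronized states \cite{dettmann}, and numerical work \cite{book,yan}. One would like to know whether $q=3$ is an accident of the example, whether other potentials give other indices, and whether interacting fields can obey Tsallis statistics at all.

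In this paper we answer these questions for any number $N$ of fields and all polynomial potentials with a nondegenerate leading part. We assume only that some invariant density has Tsallis form, with an unknown index and an unknown polynomial energy. We prove that this forces $q=3$, and we list all theories for which it happens.

The maps that emerge are not new. They are the generalized Tchebyscheff maps of Koornwinder, Veselov, and Hoffman and Withers \cite{koorn,veselov,hw}; for the two-dimensional map used below and its invariant density see \cite{uchimura,bowman}. Our contribution is the converse, together with the determination of those maps that come from a potential. The closest rigidity theorems we know of characterize Tchebyscheff and Latt\`es maps by regularity properties of the measure of maximal entropy \cite{zdunik,dinh,bd}. Here nothing is assumed about entropy, and the key step is to derive maximal chaos from the form of the density. For that step we use the twisted cycles of hypergeometric theory \cite{aomoto}. Later we follow the method of Poincar\'e maps and their symmetry groups \cite{dinh,ds}. Quadratic inverse metrics of the kind we construct are studied in \cite{boz}.

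The plan is as follows. Section 2 sets up the dynamics, and section 3 gives examples and states the results. In section 4 we show that all complex preimages of a field configuration must be real. In section 5 we construct a flat metric on field space and obtain $q=3$. Section 6 selects the maps that have a potential, and section 7 deals with thermodynamics.

\section{Stochastic quantization of multi-component scalar fields}

Consider $N$ real fields $\varphi=p_{max}x$, $x\in\R^N$, with potential $V$. As in \cite{beck}, we discretize fictitious time with step $\tau$ and drop the noise and the Hubble term. This gives
\begin{equation}
x_{n+1}=F(x_n),\qquad F(x)=x+\frac{\tau}{p_{max}}(\nabla V)(p_{max}x). \label{dyn}
\end{equation}
We write $H=DF$ for the Jacobian matrix and $J=\det H$. A map has the form (\ref{dyn}) if and only if $H$ is symmetric. The components of $x$ may be different fields or the values of one field at different lattice sites. Thus the coupled map lattice of \cite{beck} on a ring of $N$ sites,
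\begin{equation}
F_i(x)=(1-\alpha)T(x_i)+\frac{\alpha}{2}(x_{i+1}+x_{i-1}), \label{cml}
\end{equation}
is a special case.

Let $F$ be a real polynomial map of degree $d\geq 2$. It is called {\em regular} if its homogeneous part of degree $d$ vanishes in $\C^N$ only at $0$. This holds for a generic potential of degree $d+1$, and for (\ref{cml}) whenever $\alpha\neq1$ and $\deg T\geq2$. We need some standard facts about regular maps \cite{bj}. One has $|F(x)|\asymp|x|^d$ at infinity, and $F:\C^N\to\C^N$ is finite and open, with $M=d^N$ sheets. The degree of $J$ is $N(d-1)$. The set $K$ of points with bounded orbit is compact, and $F^{-1}(K)=K$. The Green function $G=\lim d^{-n}\log^+|F^n|$ is continuous and satisfies $G\circ F=dG$ and $G=\log^+|x|+O(1)$. Finally, if $p$ is a polynomial, then so is its average over the preimages,
\begin{equation}
Qp(y)=\frac1M\sum_{F(x)=y}p(x),\qquad \deg Qp\leq \frac{\deg p}{d}, \label{Q}
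\end{equation}
because $Qp$ is entire and grows at most like $|y|^{(\deg p)/d}$.

A generalized canonical distribution is proportional to $(1+(q-1)\beta E)^\gamma$. The exponent is $\gamma=-1/(q-1)$, or $\gamma=-q/(q-1)$ for an escort distribution. Any positive density can be written in this way if $E$ is unrestricted, so we require $E$ to be a polynomial. Accordingly, a {\em Tsallis state} of $F$ is an invariant probability density
\begin{equation}
\rho(x)=D(x)^\gamma\quad (x\in\Omega),\qquad \rho(x)=0\quad(x\notin\Omega), \label{state}
\end{equation}
where $\gamma$ is real, $D$ is a nonconstant real polynomial, and $\Omega$ is a union of connected components of $\{D>0\}$. Replacing $(D,\gamma)$ by $(D^r,\gamma/r)$ does not change $\rho$. The index $q$ is therefore read off from a representation in which $D$ is not a constant times a proper power.

\section{Chaotic field theories with Tsallis states}

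The first example is the one in \cite{beck,yan}: $N=1$, $F=\pm T_d$ with $T_d(\cos\theta)=\cos d\theta$, and $\rho\propto(1-x^2)^{-1/2}$.

For a second example take a complex field $\Phi=x_1+ix_2$ with
\begin{equation}
V=\frac{p_{max}^2}{\tau}\Big(\mathrm{Re}\,\Phi^3-\frac32|\Phi|^2\Big),\qquad F(\Phi)=3\bar\Phi^2-2\Phi. \label{delt}
\end{equation}
This is a cubic potential of the three-state Potts type. Put $\Phi(\theta)=\frac13\sum_{j=1}^3e^{i\theta_j}$ with $\sum\theta_j=0$. These points fill the region bounded by a deltoid curve, and $F(\Phi(\theta))=\Phi(-2\theta)$. The map $\theta\mapsto\Phi$ is six-to-one on the torus. Its Jacobian has modulus $\sqrt{\Delta/12}$, where
\begin{equation}
\Delta=\frac1{27}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2=1-6|\Phi|^2+8\,\mathrm{Re}\,\Phi^3-3|\Phi|^4. \label{Delta}
\end{equation}
Hence $\rho=3\sqrt3\,\pi^{-2}\Delta^{-1/2}$ is a Tsallis state, again with $q=3$.

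To state the general result, consider a root system in $\R^N$ with Weyl group $W$ and fundamental weights $\omega_1,\dots,\omega_N$. For a weight $\lambda$ let $z_\lambda(\theta)=\sum_{\mu\in W\lambda}e^{i\mu\cdot\theta}$. The first theorem does not require a potential.

\medskip\noindent{\bf Theorem 1.} {\em Let $F$ be a regular real polynomial map with a Tsallis state. Then $\rho\propto\Delta^{-1/2}$ on $\Omega$, where $\Delta$ is a polynomial of degree $2N$ without repeated factors, and $D$ is a constant times a power of $\Delta$. Thus $q=3$, or $q=-1$ in the escort formalism. Moreover, there is a root system with components of types $A_n$ and $C_n$ such that
\begin{equation}
F(\sigma(\theta))=\sigma(A\theta+b),\qquad \sigma=x_0+\sum_{i=1}^N v_i\,z_{\omega_i}. \label{semi}
\end{equation}
Here the $v_i$ form a basis of $\C^N$, $b$ is real, $A/d$ is real orthogonal, and $\sigma(\R^N)=\bar\Omega$.}

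\medskip\noindent{\bf Theorem 2.} {\em A regular map of the form (\ref{dyn}) has a Tsallis state if and only if, after a translation and an orthogonal transformation of field space, it is a direct sum of rescaled copies of $\pm T_d$ and, when $d=2$, of the map (\ref{delt}).}

\medskip
The ``if'' part follows by multiplying the densities above. For lattices we obtain the following consequence.

\medskip\noindent{\bf Corollary.} {\em Let $F_i=t_i(x_i)+\sum_j\alpha_{ij}x_j$, where the $t_i$ are real polynomials of the same degree $d\geq2$ and $(\alpha_{ij})$ is symmetric and not diagonal. Then $F$ has no Tsallis state. In particular, (\ref{cml}) with $\deg T\geq2$ has none for any $N\geq2$ and any $\alpha\neq0,1$.}

\medskip
Indeed, suppose there is one and apply Theorem 2. The Jacobian matrices of the leading part of $F$ are diagonal, so they commute. Those of $3\bar\Phi^2$ do not commute, so only one-dimensional blocks occur. Hence all matrices $H(x)$ commute. By changing $x_i$ alone we can change $H$ by a nonzero multiple of the $i$-th coordinate projection. This projection must commute with $H$, which gives $\alpha_{ij}=0$ for $j\neq i$, a contradiction.

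\section{Reality of all preimages}

From now on $F$ is regular and has a Tsallis state. Since $|F(x)|\geq2|x|$ for large $|x|$, Poincar\'e recurrence shows that $\Omega$ is bounded. (The same argument excludes Boltzmann factors.) Invariance gives $F(\bar\Omega)\subset\bar\Omega$, so $\bar\Omega\subset K$. Note that $D=0$ on $\partial\Omega$.

Let $\Sigma$ be the complex hypersurface $\{D=0\}\cup F(\{DJ=0\})$. Off $\Sigma$ the map $F$ has $M$ local holomorphic inverses $y\mapsto x^j(y)$. For $y\in\Omega\setminus\Sigma$ let $S(y)$ be the set of $j$ with $x^j(y)\in\Omega$. It is locally constant. The Perron--Frobenius equation for $\rho$ reads
\begin{equation}
\sum_{j\in S(y)}|u(x^j(y))|=1,\qquad u(x)=\frac1{J(x)}\left(\frac{D(x)}{D(F(x))}\right)^{\gamma}. \label{pf}
\end{equation}
The branches of $u$ differ by constant phases. Having chosen branches, we can write $|u(x^j)|=\varepsilon_ju(x^j)$ with locally constant phases $\varepsilon_j$. So (\ref{pf}) is an identity between holomorphic germs, and it can be continued along any path in the connected set $\C^N\setminus\Sigma$. The aim of this section is to prove that $S(y)$ contains all $M$ indices.

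{\em The exponent is negative.} Continuation of (\ref{pf}) gives $\sum_{j=1}^M|u(x^j(y))|\geq1$ for all complex $y\notin\Sigma$. Let $y\to\infty$ along a generic ray. Then $|D(y)|\asymp|y|^{\deg D}$, $D(x^j)=O(|y|^{(\deg D)/d})$ and $|J(x^j)|\to\infty$. If $\gamma\geq0$ the sum would tend to zero. Hence $\gamma<0$.

{\em The function $u$ is single-valued on $\C^N\setminus F^{-1}\Sigma$.} Continuation around loops in $\C^N\setminus\Sigma$ permutes the germs $u(x^j)$ and multiplies them by phases. The permutation action is transitive, because $\C^N\setminus F^{-1}\Sigma$ is connected. We obtain a unitary representation on $\C^M$, for which the map $c\mapsto\sum c_ju(x^j)$ is equivariant. By (\ref{pf}) the constant $1$ lies in its image. The unique preimage $c$ of $1$ orthogonal to the kernel is therefore an invariant vector. By transitivity $c_1\neq0$. The loops that fix the first sheet thus act trivially on $u(x^1)$. They are precisely the images of the loops in $\C^N\setminus F^{-1}\Sigma$, which proves the claim.

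Fix one branch of $u$, and put $\nu=\sum_{j\in S(y)}\varepsilon_j$. Averaging (\ref{pf}) over the permutation group gives $(\nu/M)\sum_{j=1}^Mu(x^j)=1$ on all of $\C^N\setminus\Sigma$. Hence $\nu$ does not depend on $y\in\Omega\setminus\Sigma$.

{\em Twisted forms.} For an irreducible hypersurface $Y$ put $a(Y)=\gamma\,\mathrm{ord}_YD$. If $F$ maps $Y'$ onto $Y$ with ramification index $e$, then $e\,a(Y)-a(Y')\in\Z$, since $u$ is single-valued. So the union $\mathcal Z$ of the $Y$ with $a(Y)\notin\Z$ satisfies $F(\mathcal Z)\subset\mathcal Z$. Its reduced equation $\delta$ therefore divides $\delta\circ F$.

Let $\mathcal L$ be the flat unitary line bundle on $\C^N\setminus\mathcal Z$ with the monodromy of $D^\gamma$. Then $\psi=D^\gamma dx_1\wedge\dots\wedge dx_N$ is a meromorphic form with values in $\mathcal L$. The previous step identifies $F^*\mathcal L$ with $\mathcal L$ off $F^{-1}\mathcal Z$. We can thus pull back such forms, and push them forward by summing over sheets:
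\begin{equation}
F^*(f\psi)=\frac{f\circ F}{u}\,\psi,\qquad F_*(f\psi)=\sum_{j=1}^M(fu)(x^j)\,\psi,\qquad F_*F^*=M.
\end{equation}
Call a holomorphic $\mathcal L$-valued $N$-form $\eta$ on $\C^N\setminus\mathcal Z$ {\em admissible} if its coefficient is $O(|\delta|^2)$ on bounded sets. Examples are $pD^r\psi$, with $p$ a polynomial and $r\geq2-\gamma$ an integer. If $\eta$ is admissible, so is $F^*\eta$, by Riemann's extension theorem and because $\delta$ divides $\delta\circ F$. Define
\begin{equation}
\ell_n(\eta)=\int_\Omega F_*^n\eta=\int_{c_n}\eta,
\end{equation}
using the positive branch of $D^\gamma$ on $\Omega$. Here $c_n$ is the set $F^{-n}\Omega\subset\C^N$, with orientation and trivialization of $\mathcal L$ pulled back from $\Omega$. It is bounded and semialgebraic, so it has finite volume and the integral converges absolutely. From $F_*F^*=M$ and the change of variables $y=F(x)$ in $\Omega$ we get
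\begin{equation}
\ell_n(F^*\eta)=M\ell_{n-1}(\eta)\quad(n\geq1),\qquad \ell_0(F^*\eta)=\nu\,\ell_0(\eta). \label{shift}
\end{equation}

{\em The functionals $\ell_n$ are linearly dependent.} Let $B$ be a closed ball containing $K$. Any finite number of the $c_n$ are simplicial chains in a semialgebraic triangulation of $(B,B\cap\mathcal Z)$ \cite{bcr}. Their coefficients are flat sections of the dual of $\mathcal L$, and faces lying in $\mathcal Z$ are discarded. The homology of this complex is the locally finite twisted homology of $B\setminus\mathcal Z$. It is finite-dimensional and does not depend on the triangulation.

We claim that each $c_n$ is a cycle. Take an $(N-1)$-dimensional face $t$ of $c_n$ not contained in $\mathcal Z$. Near a generic point, $F^n(t)$ is the real part of a complex hypersurface $Y$. In suitable coordinates $F^n$ has the form $(\xi,\xi')\mapsto(\xi^e,\xi')$ there, with $Y$ given by the vanishing of the first coordinate. Each side of $F^n(t)$ that belongs to $\Omega$ has $e$ preimages adjacent to $t$. They induce the same orientation on $t$, and their coefficients are in the ratio $1:\zeta:\dots:\zeta^{e-1}$, where $\zeta=e^{\pm2\pi ia(Y)}$. Since $t\not\subset\mathcal Z$, we have $\zeta^e=1$. There are two cases.
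\begin{itemize}
\item If the generic point of $F^n(t)$ lies in $\partial\Omega$, then $-1<a(Y)<0$, because $\gamma<0$ and $\rho$ is integrable. So $\zeta\neq1$, and the $e$ coefficients add up to zero.
\item If it lies in $\Omega$, then $\zeta=1$, and the contributions of the two sides cancel.
\end{itemize}
This proves the claim.

It follows that some nontrivial combination $\sum b_nc_n$ is the boundary of an $(N+1)$-chain $c$ in $B$. Let $\chi_\epsilon$ be a smooth cutoff that vanishes for $|\delta|\leq\epsilon$, equals $1$ for $|\delta|\geq2\epsilon$, and has derivative $O(1/\epsilon)$. An admissible form is closed, so Stokes' theorem for semialgebraic chains \cite{herrera} gives
\[
\sum_n b_n\int_{c_n}\chi_\epsilon\eta=\int_cd\chi_\epsilon\wedge\eta=O(\epsilon).
\]
Letting $\epsilon\to0$ we obtain $\sum b_n\ell_n=0$.

{\em All sheets are real.} Let $k$ be the largest index with $b_k\neq0$. Then $k\geq1$, since $\ell_0\neq0$. Applying the relation to $(F^*)^{k-1}\eta$ and using (\ref{shift}), we find $\ell_1=\kappa\ell_0$ for some constant $\kappa$. Now choose $\eta=(h\circ F)\,pD^r\psi$, with polynomials $h$ and $p$. Since $h$ is arbitrary, the Weierstrass theorem gives
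\[
\sum_{j=1}^M(pD^ru)(x^j(y))=\kappa\sum_{j\in S(y)}\varepsilon_j\,(pD^ru)(x^j(y)),\qquad y\in\Omega\setminus\Sigma.
\]
If some $j$ were missing from $S(y)$, a polynomial $p$ vanishing at all preimages except $x^j(y)$ would violate this. Hence all $M$ preimages lie in $\Omega$. As $F$ is open, we conclude that
\begin{equation}
F^{-1}(\bar\Omega)=\bar\Omega\quad\mbox{in }\C^N. \label{real}
\end{equation}

\section{Constructing a flat field space}

{\em An invariant metric.} For a real symmetric matrix $g(x)$ with polynomial entries define
\begin{equation}
\mathcal Rg=d^{-2}Q(HgH^T).
\end{equation}
By (\ref{Q}), $\deg\mathcal Rg-2\leq(\deg g-2)/d$. Put $g_0=D^2I$ and $g_n=\mathcal R^ng_0$. Then $\deg g_n\leq2$ for large $n$.

For generic $y\in\Omega$, the matrix $g_n(y)$ is the average of $d^{-2n}D^2\,DF^n(DF^n)^T$ over the $M^n$ preimages of $y$, and all of these lie in $\Omega$. The maps $F^n$ have degree $d^n$ and are uniformly bounded on $\Omega$. Bernstein's inequality therefore gives $|DF^n(x)|\leq Cd^n/\mathrm{dist}(x,\partial\Omega)$. Also $D(x)\leq C\,\mathrm{dist}(x,\partial\Omega)$. So the $g_n$ are positive definite at generic points of $\Omega$ and uniformly bounded there.

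For a lower bound put $s=2/N$ and $k_g=(\det g)^{-1/2}/\rho$. Let $\langle\cdot\rangle$ denote the average over the $M^n$ preimages $x$ of $y$, and put
\[
w(x)=\frac{M^n\rho(x)}{\rho(y)\,|\det DF^n(x)|}.
\]
Invariance of $\rho$ means $\langle w\rangle=1$. Minkowski's inequality says that $\det^{1/N}$ is concave on positive matrices, and it gives
\begin{equation}
k_{\mathcal R^ng}(y)^{-s}\geq\big\langle(wk_g)^{-s}\big\rangle. \label{mink}
\end{equation}
By H\"older's inequality the right-hand side is at least $\langle k_g^{-s/(1+s)}\rangle^{1+s}$. For $g=g_0$ we have
\[
k_g^{-s/(1+s)}=D^{2(N+\gamma)/(N+2)}\geq cD^2\quad\mbox{on }\Omega,
\]
with $c>0$. By (\ref{Q}), $\langle D^2\rangle=Q^n(D^2)$ is a fixed positive constant for large $n$. Hence $k_{g_n}\leq C$ for large $n$.

Let $g$ be a limit point of the Ces\`aro means of these $g_n$. Then $\mathcal Rg=g$. By concavity, $g$ is positive definite on $\Omega$ and $k=k_g$ is bounded. Now (\ref{mink}) with $n=1$ and Jensen's inequality give $k(y)\leq\langle wk\rangle$. Both sides have the same integral with respect to $\rho(y)dy$, so equality holds almost everywhere. Equality in Minkowski's inequality makes the $M$ matrices $HgH^T$ at the preimages proportional, and equality in Jensen's makes their determinants equal. So they coincide, and we have the polynomial identity
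\begin{equation}
H\,g\,H^T=d^2\,g\circ F. \label{conf}
\end{equation}
Thus $F$ multiplies lengths in the metric $g^{-1}$ by $d$. For $\Delta=\det g$ we get $J^2\Delta=M^2\Delta\circ F$. This shows that $\deg\Delta=2N$ and that all iterates of $F$ are unramified over $\{\Delta\neq0\}$. Since $k$ is bounded, $\int_\Omega\Delta^{-1/2}<\infty$.

{\em Angle variables.} Take a small geodesic ball in $\Omega$. All inverse branches of $F^n$ are defined on it. They are real by (\ref{real}), and they contract lengths by $d^{-n}$. By recurrence, for some large $n$ one of them maps the ball into itself. So $f=F^n$ has a fixed point in $\Omega$.

All eigenvalues at this point have modulus $d^n$, so there are no resonances. Poincar\'e's linearization theorem gives an entire map $\sigma:\C^N\to\C^N$, real on $\R^N$, with $\sigma(\Lambda\theta)=f(\sigma(\theta))$ and $\sigma(0)$ the fixed point. We normalize it by $D\sigma D\sigma^T=g\circ\sigma$ at $\theta=0$. Then $\Lambda/d^n$ is orthogonal. By (\ref{conf}), the values of $D\sigma^{-1}(g\circ\sigma)D\sigma^{-T}$ at a small $\theta$ and at $\Lambda^{-l}\theta$ are conjugate by a power of this orthogonal matrix. Letting $l\to\infty$ we obtain
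\begin{equation}
D\sigma\,D\sigma^T=g\circ\sigma \label{flat}
\end{equation}
near $0$, and hence everywhere.

Next, $\sigma^{-1}(\bar\Omega)=\R^N$. Indeed, by (\ref{real}) the conditions $\sigma(\theta)\in\bar\Omega$ and $\sigma(\Lambda^{-l}\theta)\in\bar\Omega$ are equivalent. Near $0$, the map $\sigma$ is a real local biholomorphism sending real points into $\Omega$.

Let $\Gamma$ be the group of affine maps with complex orthogonal linear part that leave $\sigma$ unchanged. Suppose $\sigma(\theta)=\sigma(\theta')$ and $\Delta\neq0$ at this point. By (\ref{flat}) the local transition map from $\theta$ to $\theta'$ has an orthogonal derivative everywhere, so it is affine and belongs to $\Gamma$. The group $\Gamma$ preserves $\sigma^{-1}(\bar\Omega)=\R^N$, so it consists of real Euclidean motions. It is discrete because $\sigma$ is injective near $0$. Its covolume is at most $\int_\Omega\Delta^{-1/2}<\infty$. By Bieberbach's theorems \cite{wolf} it is crystallographic, and its translations form a lattice $L$ of full rank and finite index.

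The function $\hat G=G\circ\sigma$ satisfies $\hat G(\Lambda\theta)=d^n\hat G(\theta)$, so $\hat G=O(1+|\theta|)$. Thus $\sigma$ is periodic and of exponential type, which means that it is a finite sum $\sum v_\lambda e^{i\lambda\cdot\theta}$ over $L^*=\{\lambda:\lambda\cdot L\subset2\pi\Z\}$. Let $\Pi$ be the convex hull of its frequencies. It is symmetric and has interior points, so it is the unit ball of a norm $\|\cdot\|$.

The continuous function $\hat G$ is periodic under $\Lambda^{-l}L$ for every $l$, so it depends only on $\mathrm{Im}\,\theta$. Estimating the maximum of $|\sigma|$ over $\mathrm{Re}\,\theta$ by its largest Fourier coefficient, we get
\begin{equation}
\log^+|\sigma(\theta)|=\max_{\lambda\in\Pi}\lambda\cdot\mathrm{Im}\,\theta+O(1). \label{growth}
\end{equation}
Hence $\sigma:\C^N/L\to\C^N$ is proper, finite and onto. In particular $\sigma(\R^N)=\bar\Omega$.

A $\Gamma$-invariant trigonometric polynomial $\phi$ descends to a locally bounded holomorphic function of $x=\sigma(\theta)$ on $\{\Delta\neq0\}$. By (\ref{growth}) this function is a polynomial, and
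\begin{equation}
\deg\phi=\max\{\|\lambda\|:\lambda\mbox{ is a frequency of }\phi\}. \label{deg}
\end{equation}
Here ``$\leq$'' is the growth bound. The reverse inequality holds because a polynomial of degree $r$ in $\sigma$ has its frequencies in $r\Pi$. Invariants separate orbits, so $\sigma$ identifies $\C^N/\Gamma$ with $\C^N$.

{\em The root system.} A standard argument shows that $\Gamma$ equals its subgroup $\Gamma_0$ generated by reflections. Let $X$ be the union of the fixed sets of the elements other than reflections and the identity. It has complex codimension at least two, so $\C^N\setminus\sigma(X)$ is simply connected. Outside $X$ all stabilizers lie in $\Gamma_0$. Therefore $(\C^N\setminus X)/\Gamma_0$ is a connected covering of $\C^N\setminus\sigma(X)$ with group $\Gamma/\Gamma_0$, and this group must be trivial.

After a real shift of the origin, a crystallographic reflection group is the affine Weyl group $W\ltimes L$ of a reduced root system, and $L^*$ is the weight lattice \cite[Ch.~VI, \S2]{bourbaki}. The $z_\lambda$ with $\lambda$ dominant form a basis of the invariants. The norm is $W$-invariant, and $\deg z_\lambda=\|\lambda\|$ by (\ref{deg}).

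For dominant $\lambda$ and $\mu$, the frequencies of $z_\lambda z_\mu$ include $\lambda+\mu$ and lie in the convex hull of $W(\lambda+\mu)$. Hence $\|\lambda+\mu\|=\|\lambda\|+\|\mu\|$. Nonzero weights have positive integer norm, so a dominant weight of norm one is fundamental. But the polynomials of degree at most one form a space of dimension $N+1$. So all $N$ fundamental weights have norm one, and $\sigma$ has the form given in (\ref{semi}).

Let $\alpha_i$ be a simple root and $\lambda=2\sum_j\omega_j$. The weight $\lambda-\alpha_i$ is dominant, and it is the midpoint of $\lambda$ and a reflection of $\lambda$. So $\|\lambda-\alpha_i\|\leq\|\lambda\|$, which says that $\sum_j\alpha_i\cdot\alpha_j^\vee\geq0$. This excludes branch points and triple bonds in the Dynkin diagram, and it forces the long root of a double bond to be an end point. Only the types $A_n$ and $C_n$ remain.

{\em The density.} Near a generic real $\theta$, the map $F$ lifts through $\sigma$ to a real map. By (\ref{conf}) and (\ref{flat}) its derivative is $d$ times an orthogonal matrix, so the lift is affine. This proves (\ref{semi}). The lift conjugates $\Gamma$ into itself. In particular $AL\subset L$, and we have an expanding affine map of the torus $\R^N/L$. It is ergodic for the uniform measure, whose image under $\sigma$ has density proportional to $\Delta^{-1/2}$ on $\bar\Omega$. As $\rho$ is another invariant density on $\bar\Omega$, the two coincide.

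Finally, $\Delta\circ\sigma=(\det D\sigma)^2$. In codimension one the quotient map $\sigma$ is ramified only along the mirrors, where it has the local form $(\xi,\xi')\mapsto(\xi^2,\xi')$. So $\Delta$ has no repeated factor. From $\gamma\,dD/D=-\frac12d\Delta/\Delta$ we get $D\propto\Delta^r$ and $\gamma=-1/(2r)$, with $r$ a positive integer. This completes the proof of Theorem 1.

\section{Maps that derive from a potential}

We now assume in addition that $H$ is symmetric, that is, $\sum_adF_a\wedge dx_a=0$. Let $\mathcal S=\bigcup_iW\omega_i$. For a component $A_n$ this set consists of the vectors $e_I=\sum_{i\in I}e_i$ modulo $(1,\dots,1)$, where $I$ is a proper nonempty subset of $\{1,\dots,n+1\}$. They are the vertices of the corresponding section of $\Pi$. For a component $C_n$ it consists of the nonzero vectors in $\{0,\pm1\}^n$, which are the centres of the proper faces of a cube. In both cases $\omega_i=e_1+\dots+e_i$.

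Write $A^T=dO$. The frequencies of $F\circ\sigma$ lie in $d\Pi$, so the isometry $O$ preserves $\Pi$. It also normalizes $W$, so it permutes components of equal type. By the description just given, it preserves $\mathcal S$ and permutes the orbits $W\omega_i$. Since $F\circ\sigma$ is $W$-invariant, (\ref{semi}) gives
\begin{equation}
F\circ\sigma=x_0+\sum_iv_i'\,z_{\omega_i}(d\theta),\qquad v_i'=\zeta_iv_{\pi(i)},
\end{equation}
with a permutation $\pi$ and phases $\zeta_i$. The matrix $C_{ij}=v_i'\cdot v_j$ of bilinear scalar products is invertible. Put $C(\lambda,\mu)=C_{ij}$ for $\lambda\in W\omega_i$ and $\mu\in W\omega_j$. In Fourier components, the symmetry of $H$ says that for every frequency $\kappa$
\begin{equation}
\sum_{\lambda,\mu\in\mathcal S,\ d\lambda+\mu=\kappa}C(\lambda,\mu)\,\lambda\wedge\mu=0. \label{curl}
\end{equation}
If two different pairs contribute to the same $\kappa$, then $d\leq d\|\lambda-\lambda'\|=\|\mu'-\mu\|\leq2$. So this can happen only for $d=2$.

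Suppose $\lambda$ and $\mu$ belong to different components. A second pair would have $\mu'=d\lambda$, which is not in $\mathcal S$. So the sum has one term, and $C(\lambda,\mu)=0$. Thus $C$ has one invertible diagonal block for each component. Consider a block of rank $n\geq2$.

{\em The case $d\geq3$.} Every orbit spans the $n$-dimensional space, so for each entry we can choose $\lambda\wedge\mu\neq0$. By (\ref{curl}) the block vanishes, which is impossible.

{\em The case $d=2$, type $C_n$.} For $i\geq2$, the frequency $2\omega_i+e_1=(3,2,\dots,2,0,\dots,0)$ arises from only one pair. Hence $C_{i1}=0$. The frequency $2e_2+e_1$ arises from $(e_2,e_1)$ and $(e_1+e_2,-e_1)$ only. This gives $C_{11}=C_{21}=0$. The first column vanishes, which is impossible.

{\em The case $d=2$, type $A_n$.} Two elements of $\mathcal S$ that are congruent modulo $2L^*$ are equal or opposite. So the only possible partner of $(\lambda,\mu)$ is $(\lambda+\mu,-\mu)$. For $i\geq2$ the vector $\omega_i+e_1$ has three distinct entries and is not in $\mathcal S$. Hence $C_{i1}=0$ for $i\geq2$. Changing all signs gives $C_{in}=0$ for $i\leq n-1$. The pair $(e_2,e_1)$ has the partner $(e_1+e_2,-e_1)$, and (\ref{curl}) gives $C_{11}=C_{2n}$. For $n\geq3$ the first column vanishes again. For $n=2$ the block is a multiple of the identity.

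We have shown that only $A_1$ occurs, together with $A_2$ when $d=2$, and that $C$ is diagonal. Define $i^*$ by $-\omega_i\in W\omega_{i^*}$. Since $\sigma$ is real, $v_{i^*}=\bar v_i$, and so $v_i\cdot v_{i^*}>0$. As $C$ is diagonal, it follows that $\pi(i)=i^*$ and that $v_i\cdot v_j=0$ for $j\neq i^*$. Thus the components correspond to mutually orthogonal real subspaces of field space, and $F$ acts on each of them separately.

For a component $A_1$, the vectors $v$ and $v'=\zeta v$ are real. So $\zeta=\pm1$, and the block is a rescaled $\pm T_d$.

For a component $A_2$ we have $v_2=\bar v_1$ and $v_1\cdot v_1=0$. Hence $z\mapsto v_1z+\bar v_1\bar z$ is a similarity from the plane of $z=z_{\omega_1}$ onto the subspace. Reality gives $\zeta_2=\bar\zeta_1$, and $C_{11}=C_{22}$ gives $\zeta_1=\zeta_2=\pm1$. The block is therefore $z(\theta)\mapsto\pm z(-2\theta)=\pm(\bar z^2-2z)$. The minus sign would send the cusp $z=3$ to $-3$, which lies outside the deltoid, so it is excluded. With $\Phi=z/3$ we arrive at (\ref{delt}). This completes the proof of Theorem 2.

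\section{Generalized statistical mechanics}

Since $\Delta$ has simple zeros on $\partial\Omega$, the integral $\int\rho^3$ diverges for every Tsallis state. The divergence of $S_3$ noted in \cite{beck} is thus unavoidable, and we use the escort formalism with $q=-1$. The escort distribution $P=\rho$ and the original distribution $p$ are
\begin{equation}
P=\frac{\Delta^{-1/2}}{I_-},\qquad p=\frac{\Delta^{1/2}}{I_+},\qquad I_\pm=\int_\Omega\Delta^{\pm1/2}dx.
\end{equation}
By Weyl's integration formula, $p$ is the image of Haar measure on the simply connected compact group with the given root system. The semicircle law in \cite{beck} is the case $SU(2)$, and the theory (\ref{delt}) corresponds to $SU(3)$.

Consider a theory with $n_1$ Tchebyscheff fields and $n_2$ complex fields (\ref{delt}), each in its standard normalization. Then $\Delta$ is the product of the factors $1-x^2$ and (\ref{Delta}). We write $\Delta=1-2\beta E$, with $\beta^{-1}=m$ as in \cite{beck}. For one complex field this means
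\begin{equation}
E=m\Big(3|\Phi|^2-4\,\mathrm{Re}\,\Phi^3+\frac32|\Phi|^4\Big).
\end{equation}
Averaging over the angles gives $\langle|\Phi|^2\rangle=\frac13$, $\langle\Phi^3\rangle=\frac29$ and $\langle|\Phi|^4\rangle=\frac5{27}$. Hence the expectation of the potential (\ref{delt}) is $-\frac5{18}p_{max}^2/\tau$, to which a constant may be added. We also obtain $I_+/I_-=\langle\Delta\rangle=\frac29$, while $I_-=\pi^2/(3\sqrt3)$. For a Tchebyscheff field the corresponding values are $\frac12$ and $\pi$.

The entropy $S_q=(1-\int p^q)/(q-1)$ equals $\frac12(I_+I_--1)$ at $q=-1$. For the whole list we therefore get
\begin{eqnarray}
S_{-1}&=&\frac12\left[\Big(\frac{\pi^2}{2}\Big)^{n_1}\Big(\frac{2\pi^4}{243}\Big)^{n_2}-1\right],\\
U_{-1}&=&\frac m2\left[1-\Big(\frac12\Big)^{n_1}\Big(\frac29\Big)^{n_2}\right],
\end{eqnarray}
and the free energy is $U_{-1}-mS_{-1}$. The choice $(n_1,n_2)=(1,0)$ reproduces the values in \cite{beck}. For the interacting theory $(0,1)$ the free energy is $m(\frac89-\frac{\pi^4}{243})$.

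Two limits of scope should be noted. First, regularity is needed for the list in Theorem 2. For $N\geq2$ the $O(N)$-symmetric map $F(x)=(3-4|x|^2)x$ is not regular. It acts as $-T_3$ on each diameter of the unit ball and preserves the nonergodic density proportional to $[\,|x|^{2N-2}(1-|x|^2)]^{-1/2}$. We have not classified such degenerate cases.

Second, the Corollary concerns the exact joint density on a finite lattice. It does not exclude approximate Tsallis behaviour at small coupling, or nonpolynomial energies. On the infinite chain one can at least see that for $0<\alpha<1$ and $T=\pm T_d$, no stationary state has the arcsine law at every site. If it did, both $F_i$ and the three terms of the convex combination (\ref{cml}) would have second moment $\frac12$. Strict convexity of the square would force $T(x_i)=x_{i\pm1}$, and so $T(T(x_i))=x_i$ almost surely, which is impossible for a continuous distribution.

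Within the regular polynomial theories, then, the index found for the simplest chaotic model of dark energy is the only possible one, and the cubic coupling (\ref{delt}) is the only interaction between fields that is compatible with it.

\end{document}
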